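\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bfX}{\pmb{X}}
\newcommand{\bfY}{\pmb{Y}}
\newcommand{\X}{\overline{X}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Short proofs for matrix Schubert varieties]{Short proofs of $F$-rationality and the complete intersection criterion for matrix Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give elementary proofs of the two main theorems of Hsiao's paper on matrix Schubert varieties: their $F$-rationality, and the characterization of those that are complete intersections. The first follows, in the stronger form of strong $F$-regularity, from one step of Gaussian elimination applied to the product of the leading principal minors. The second follows from one Laplace expansion. Neither proof uses a Gr\"obner basis, a resolution of singularities, or prior knowledge that the varieties are normal or Cohen--Macaulay.
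\end{abstract}

\maketitle

\section{Introduction}

A matrix Schubert variety (MSV) $\X_w$ consists of the matrices whose upper-left submatrices have ranks bounded by those of a partial permutation $w$. These varieties go back to W. Fulton \cite{Ful92}, and up to affine factors they are the local models of Schubert varieties in type $A$ \cite[Theorem 2.4.3]{KM05}. J.-C. Hsiao \cite{Hsi13} proved that MSVs are $F$-rational and determined which of them are complete intersections. We reprove both theorems in full. The only facts about $\X_w$ that we take as given are its irreducibility, its codimension and its defining equations.

\subsection{$F$-rationality of MSVs}
The following statement contains \cite[Theorem 4.4]{Hsi13}.

\begin{theorem*}[Theorem \ref{thmF}]
Over a perfect field of positive characteristic, the coordinate ring of every MSV is strongly $F$-regular, and hence $F$-rational.
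\end{theorem*}

Hsiao's proof of $F$-rationality rests on the theorem of A. Knutson and E. Miller \cite{KM05} that the defining minors form a Gr\"obner basis with Cohen--Macaulay initial ideal. It then degenerates a hyperplane section and applies a deformation criterion of A. Conca and J. Herzog \cite{CH97}. Strong $F$-regularity is also known, as a consequence of the global $F$-regularity of Schubert varieties, which was proved in \cite{LRT06} with the Bott--Samelson resolution. M. Hashimoto's proof \cite{Has06} of the latter result is short, but it starts from the normality of Schubert varieties and the Ramanan--Ramanathan splitting along an ample divisor. The recent approach of M. Larson \cite{Lar26} to $F$-rationality, for all multiplicity-free subvarieties, uses alterations and Brion's theorem that such varieties are normal and Cohen--Macaulay.

Our proof takes place in the polynomial ring. It follows a standard plan: invert a variable $c$, use induction, and find a Frobenius splitting along $c$ (see \cite{HH89, Gla96}, and \cite{PTW23} for a recent instance). Two of its ingredients are borrowed. Inverting the variable at a nonzero entry of $w$ is a step in \cite{Hsi13}. The product of the leading principal minors is the relevant factor of Knutson's splitting \cite{Knu09}, whose compatibility with MSVs he obtained by induction on the Bruhat order; see also \cite{DMNSV}. That compatibility gives $F$-purity.

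What we add is Lemma \ref{key}, which computes the effect of eliminating the first row on this product. It reproves the compatibility, and it also exposes the factor $c=x_{1,w(1)}$ that is needed to pass from $F$-purity to strong $F$-regularity.

\subsection{Complete intersection MSVs}
Let $w$ be a permutation, let $(a,b)$ lie in its diagram $D(w)$, and let $r$ be the rank of the upper-left $a\times b$ submatrix of $w$. Write $w_{(a,b)}$ for the solid $r\times r$ submatrix of $w$ with southeast corner $(a-1,b-1)$. Write $\delta_{a,b}$ for the solid $(r+1)$-minor of the generic matrix with southeast corner $(a,b)$. The positions with $r>0$ form the subset $D_{>0}(w)$.

\begin{theorem*}[Theorem \ref{thmCI}]
For a permutation $w$, the following are equivalent.
\begin{enumerate}
\item $\X_w$ is a complete intersection.
\item For all $(a,b)\in D_{>0}(w)$, the block $w_{(a,b)}$ is a permutation matrix and $\X_{w_{(a,b)}}$ is a complete intersection.
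\item For all $(a,b)\in D_{>0}(w)$, the block $w_{(a,b)}$ is a permutation matrix.
\end{enumerate}
When they hold, the $|D(w)|$ minors $\delta_{a,b}$ generate the ideal of $\X_w$.
\end{theorem*}

Without (3), this is \cite[Theorem 5.2]{Hsi13}, whose proof again uses the Knutson--Miller theorem. Condition (3) shows that the recursion in (2) can be dropped. H. \'Ulfarsson and A. Woo \cite[Corollary 6.3]{UW13} gave an equivalent criterion by pattern avoidance. The closest proof to ours is that of S. Gao and A. Yong \cite{GY22}, who deduce the pattern criterion from a description of the minimal generators of every Schubert determinantal ideal. We use their device of evaluating minors at an antidiagonal matrix.

Both \cite{Hsi13} and \cite{GY22} prove necessity by constructing $|D(w)|+1$ minimal generators. We do not need the extra generator. If (3) fails at $(a,b)$, a Laplace expansion shows that $\delta_{a,b}$ is a zero-divisor modulo the other generators.

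\subsection{} Sections \ref{msv} and \ref{frob} contain the background on MSVs and on Frobenius splittings. The two theorems are proved in Sections \ref{secF} and \ref{secCI}, which are independent of each other.

\section{Matrix Schubert varieties}\label{msv}

Let $K$ be a field, let $\bfX=(x_{i,j})$ be an $l\times m$ matrix of variables, and put $S=K[\bfX]$. Points of varieties have coordinates in an algebraic closure of $K$. For a matrix $Z$, let $Z_{[a,b]}$ be the submatrix on the first $a$ rows and first $b$ columns, and let $r_{a,b}(Z)$ be its rank. This rank is $0$ if $a=0$ or $b=0$.

A {\bf partial permutation} is an $l\times m$ matrix $w$ of $0$'s and $1$'s with no two $1$'s in a row or column. A permutation $w\in S_n$ is regarded as the $n\times n$ matrix with $1$'s at the positions $(i,w(i))$. The {\bf matrix Schubert variety} of $w$ is
\[
\X_w=\{Z \mid r_{a,b}(Z)\le r_{a,b}(w)\text{ for all }a,b\}.
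\]
Let $I_w\subseteq S$ be its vanishing ideal and $R_w=S/I_w$. The {\bf diagram} $D(w)$ is the set of $(a,b)$ such that the last row and the last column of $w_{[a,b]}$ are zero. Let $\M(w)$ be the set of all minors of size $r_{a,b}(w)+1$ in $\bfX_{[a,b]}$, as $(a,b)$ ranges over $D(w)$.

\begin{theorem}[{\cite[Section 3]{Ful92}; see also \cite[Chapter 15]{MS05}}]\label{fulton}
Let $w$ be a partial permutation.
\begin{enumerate}
\item $\X_w$ is irreducible of codimension $|D(w)|$. In particular, $I_w$ is prime.
\item $\M(w)$ generates $I_w$.
\item There is a permutation $\widetilde w$ such that $R_{\widetilde w}$ is a polynomial ring over $R_w$.
\end{enumerate}
\end{theorem}

Part (2) is used only in Section \ref{secCI}. We also note that
\begin{equation}\label{variable}
x_{i,j}\in I_w \iff r_{i,j}(w)=0 .
\end{equation}
Indeed, if $r_{i,j}(w)>0$, then $\X_w$ contains the matrix whose only nonzero entry is a $1$ at $(i,j)$. The other direction is clear.

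\section{$F$-rationality and strong $F$-regularity}\label{frob}

In this section and the next, $K$ is perfect of characteristic $p>0$. Let $R$ be a domain finitely generated over $K$. An additive map $\varphi\colon R\to R$ is {\bf $p^{-e}$-linear} if $\varphi(s^{p^e}t)=s\varphi(t)$ for all $s,t\in R$. We say that $R$ {\bf splits along} $c$ if $\varphi(c)=1$ for some such $\varphi$ with $e\ge1$. The ring is {\bf strongly $F$-regular} if it splits along every nonzero element. It is {\bf $F$-rational} if its parameter ideals are tightly closed.

\begin{theorem}[{\cite[Theorems 3.1 and 3.3]{HH89}}]\label{HH}
Let $R$ be as above.
\begin{enumerate}
\item If $R$ is regular, it is strongly $F$-regular. If $R$ is strongly $F$-regular, all its ideals are tightly closed, so it is $F$-rational.
\item Strong $F$-regularity passes to localizations, and to subrings that are direct summands.
\item If $R$ splits along $c$ and $R[1/c]$ is strongly $F$-regular, then $R$ is strongly $F$-regular.
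\end{enumerate}
\end{theorem}

Strong $F$-regularity also passes from $R$ to $R[T]$. To see this, choose $d\ne0$ with $R[1/d]$ regular and a $p^{-e}$-linear $\varphi$ with $\varphi(d)=1$. Extend $\varphi$ to $R[T]$ by $\sum s_iT^i\mapsto\sum\varphi(s_{ip^e})T^i$ and apply (3).

For an ideal $I$, let $I^{[p]}$ be the ideal generated by the $p$th powers of its elements. The next lemma is a form of the easy direction of the criteria of R. Fedder \cite{Fed83} and D. Glassbrenner \cite{Gla96}.

\begin{lemma}\label{fedder}
Let $I\subseteq S$ be a prime ideal and let $c\in S\setminus I$.
\begin{enumerate}
\item $c$ is a non zero-divisor modulo $I^{[p]}$.
\item Let $h\in S$ be homogeneous, and suppose that some monomial with all exponents less than $p$ has coefficient $1$ in $h$. If $hI\subseteq I^{[p]}$ and $h\in cS+I^{[p]}$, then $S/I$ splits along $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
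Each $s\in S$ is uniquely a sum $\sum_\mu \pi_\mu(s)^p\mu$ over the monomials $\mu$ with all exponents less than $p$. The maps $\pi_\mu\colon S\to S$ are $p^{-1}$-linear, and $s\in I^{[p]}$ if and only if $\pi_\mu(s)\in I$ for all $\mu$.

If $cs\in I^{[p]}$, then $c\,\pi_\mu(s)=\pi_\mu(c^ps)\in I$, so $\pi_\mu(s)\in I$ for all $\mu$. This proves (1).

For (2), let $\mu$ be the given monomial. Then $\pi_\mu(h)=1$ by homogeneity. Write $h\equiv cg$ modulo $I^{[p]}$. We have $cgI\subseteq I^{[p]}$, so $gI\subseteq I^{[p]}$ by (1). Hence $s\mapsto\pi_\mu(gs)$ induces a $p^{-1}$-linear map on $S/I$, and this map sends $c$ to $\pi_\mu(h)=1$.
\end{proof}

\section{Matrix Schubert varieties are $F$-rational}\label{secF}

For an $n\times n$ matrix $Z$, put $\Delta_0(Z)=1$ and
\[
\Delta_j(Z)=\det Z_{[j,j]},\qquad h(Z)=\bigl(\Delta_1(Z)\cdots\Delta_n(Z)\bigr)^{p-1}.
\]
Fix $w\in S_n$ with $n\ge2$, and set
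\[
k=w(1),\qquad c=x_{1,k},\qquad L=\langle x_{1,1},\dots,x_{1,k-1}\rangle,\qquad S_c=S[1/c].
\]
By \eqref{variable}, $L\subseteq I_w$ and $c\notin I_w$. Deleting row $1$ and column $k$ of $w$ leaves a permutation $v\in S_{n-1}$. Define an $(n-1)\times(n-1)$ matrix $\bfY$ over $S_c$ by
\[
y_{i,j}=\begin{cases}
x_{i+1,j}&\text{if } j<k,\\
x_{i+1,j+1}-c^{-1}x_{i+1,k}\,x_{1,j+1}&\text{if } j\ge k.
\end{cases}
\]
The entries of $\bfY$ and the variables in row $1$ or column $k$ of $\bfX$ are $n^2$ elements which, together with $c^{-1}$, generate $S_c$. They are therefore algebraically independent, and we regard $I_v$ as an ideal of $K[\bfY]$.

\begin{lemma}\label{pivot}
With this notation:
\begin{enumerate}
\item $I_wS_c=LS_c+I_vS_c$, and $R_w[1/c]$ is a localization of a polynomial ring over $R_v$.
\item $\Delta_j(\bfX)\equiv\pm c\,\Delta_{j-1}(\bfY)$ modulo $LS_c$ for $k\le j\le n$.
\end{enumerate}
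\end{lemma}

\begin{proof}
Let $Z$ be a matrix with $z_{1,1}=\dots=z_{1,k-1}=0$ and $z_{1,k}\neq0$, and let $Z'$ be the value of $\bfY$ at $Z$. Clear column $k$ by subtracting multiples of row $1$ from the rows below it. Then clear row $1$ by subtracting multiples of column $k$ from the columns to its right. These operations preserve every $r_{a,b}$ and every $\Delta_j$. They leave $z_{1,k}$ as the only nonzero entry in its row and column, with $Z'$ as the complementary submatrix. Thus $\Delta_j(Z)=\pm z_{1,k}\Delta_{j-1}(Z')$ for $j\ge k$, with sign $(-1)^{k+1}$, which gives (2). Moreover,
\[
r_{a,b}(Z)=\begin{cases}
r_{a-1,b}(Z')&\text{if } b<k,\\
1+r_{a-1,b-1}(Z')&\text{if } b\ge k.
\end{cases}
\]
This applies in particular to $Z=w$, for which $Z'=v$. Hence $Z\in\X_w$ if and only if $Z'\in\X_v$, so the two ideals in (1) have the same zeros. The first is prime. So is the second, because its quotient ring is
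\[
R_v[x_{1,k},\dots,x_{1,n},\,x_{2,k},\dots,x_{n,k}][1/c].
\]
By the Nullstellensatz they are equal.
\end{proof}

\begin{lemma}\label{key}
We have $h(\bfX)\in cS+L^{[p]}$, and
\begin{equation}\label{recursion}
h(\bfX)\equiv\bigl(x_{1,1}\cdots x_{1,k-1}\,c^{\,n-k+1}\bigr)^{p-1}\,h(\bfY)\pmod{L^{[p]}S_c}.
\end{equation}
\end{lemma}

\begin{proof}
For $j\le k$, the minor $\Delta_{j-1}(\bfY)$ lies in $S$, and expansion along the first row gives
\[
\Delta_j(\bfX)\equiv\pm x_{1,j}\,\Delta_{j-1}(\bfY)\pmod{\langle x_{1,1},\dots,x_{1,j-1}\rangle}.
\]
The monomial $(x_{1,1}\cdots x_{1,j-1})^{p-1}$ multiplies $\langle x_{1,1},\dots,x_{1,j-1}\rangle$ into $L^{[p]}$, and $(\pm1)^{p-1}=1$ in $K$. So, modulo $L^{[p]}$, we may replace the factor $\Delta_j(\bfX)^{p-1}$ of $h(\bfX)$ by $(x_{1,j}\Delta_{j-1}(\bfY))^{p-1}$ for $j=1,\dots,k$ in turn: at each step the earlier replacements supply the required monomial. The result is the following congruence in $S$:
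\[
h(\bfX)\equiv\Bigl(x_{1,1}\cdots x_{1,k-1}\,c\prod_{j=1}^{k}\Delta_{j-1}(\bfY)\prod_{j=k+1}^n\Delta_j(\bfX)\Bigr)^{p-1}\pmod{L^{[p]}}.
\]
This proves the first assertion. Since $(x_{1,1}\cdots x_{1,k-1})^{p-1}L\subseteq L^{[p]}$, the factors with $j>k$ matter only modulo $L$. Substituting Lemma \ref{pivot}(2) for them gives \eqref{recursion}.
\end{proof}

\begin{theorem}\label{thmF}
For every partial permutation $w$, the ring $R_w$ is strongly $F$-regular, and hence $F$-rational.
\end{theorem}

\begin{proof}
By Theorems \ref{fulton}(3) and \ref{HH}(2), it is enough to treat $w\in S_n$. We prove by induction on $n$ that
\[
h(\bfX)\,I_w\subseteq I_w^{[p]}\qquad\text{and}\qquad R_w\text{ is strongly $F$-regular}.
\]
For $n=1$ we have $I_w=0$ and both assertions hold. Let $n\ge2$.

The right side of \eqref{recursion} multiplies $L$ into $L^{[p]}S_c$, because of its monomial factor. It multiplies $I_v$ into $I_v^{[p]}S_c$, because $h(\bfY)I_v\subseteq I_v^{[p]}$ by induction. Lemma \ref{pivot}(1) now gives $h(\bfX)I_w\subseteq I_w^{[p]}S_c$, and Lemma \ref{fedder}(1) gives $h(\bfX)I_w\subseteq I_w^{[p]}$.

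Order the monomials lexicographically, with $x_{1,n}>\dots>x_{1,1}>x_{2,n}>\dots>x_{n,1}$. The leading term of $\Delta_j(\bfX)$ is $\pm x_{1,j}x_{2,j-1}\cdots x_{j,1}$. So the homogeneous polynomial $h(\bfX)$ has leading term $\prod_{i+j\le n+1}x_{i,j}^{p-1}$. Also $h(\bfX)\in cS+I_w^{[p]}$ by Lemma \ref{key}. Hence $R_w$ splits along $c$ by Lemma \ref{fedder}(2).

Finally, $R_v$ is strongly $F$-regular by induction, and so is $R_w[1/c]$ by Lemma \ref{pivot}(1). Theorem \ref{HH}(3) shows that $R_w$ is strongly $F$-regular.
\end{proof}

\begin{example}
Take $w=35142$, as in \cite{Hsi13}. Then $c=x_{1,3}$, $L=\langle x_{1,1},x_{1,2}\rangle$ and $v=4132$. None of the minors $\Delta_j(\bfX)$ is divisible by $c$. Modulo $L^{[p]}$, however,
\[
\bigl(\Delta_1(\bfX)\Delta_2(\bfX)\Delta_3(\bfX)\bigr)^{p-1}\equiv
\bigl(x_{1,1}\cdot x_{1,2}x_{2,1}\cdot c\,(x_{2,1}x_{3,2}-x_{2,2}x_{3,1})\bigr)^{p-1}.
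\]
\end{example}

\section{Complete intersection matrix Schubert varieties}\label{secCI}

Now $K$ is any field. In view of Theorem \ref{fulton}(3) we consider a permutation $w$. By Theorem \ref{fulton}(1), $\X_w$ is a complete intersection exactly when $|D(w)|$ elements suffice to generate $I_w$.

Let $(a,b)\in D(w)$ and $r=r_{a,b}(w)$. The $r$ nonzero entries of $w_{[a,b]}$ lie in $w_{[a-1,b-1]}$, so $r<a$ and $r<b$. As in the introduction,
\begin{itemize}
\item $w_{(a,b)}$ is the submatrix of $w$ on rows $a-r,\dots,a-1$ and columns $b-r,\dots,b-1$;
\item $\delta_{a,b}\in\M(w)$ is the minor of $\bfX$ on rows $a-r,\dots,a$ and columns $b-r,\dots,b$.
\end{itemize}
Thus $\delta_{a,b}=x_{a,b}$ if $r=0$. If $r>0$, the block $w_{(a,b)}$ is a permutation matrix exactly when it contains all the nonzero entries of $w_{[a,b]}$, that is, when
\begin{equation}\label{block}
r_{a-r-1,\,b}(w)=0\qquad\text{and}\qquad r_{a,\,b-r-1}(w)=0.
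\end{equation}
If $r=0$, then \eqref{block} holds automatically.

The following lemma is a special case of the argument in \cite[Section 2.1]{GY22}. For solid minors it has a direct proof.

\begin{lemma}\label{point}
For each $(a,b)\in D(w)$ there is a matrix $Z$ over $K$ such that $\delta_{a,b}$ is the only member of $\M(w)$ that does not vanish at $Z$.
\end{lemma}

\begin{proof}
Put $r=r_{a,b}(w)$. Let $Z$ have $1$'s at the positions $(a-t,\,b-r+t)$ for $0\le t\le r$, and $0$'s elsewhere. Then $\delta_{a,b}$ is the only minor of size greater than $r$ that does not vanish at $Z$. It therefore suffices to show that $r_{i,j}(Z)\le r_{i,j}(w)$ whenever $r_{i,j}(w)<r$.

Put $i'=\min(i,a)$, $j'=\min(j,b)$ and $d=(a-i')+(b-j')$. Counting $1$'s gives $r_{i,j}(Z)=\max(0,\,r+1-d)$. Since $r_{i,j}(w)<r$, we have $d>0$. The matrix $w_{[i',j']}$ is obtained from $w_{[a,b]}$ by deleting $d$ rows and columns in all. Among them is row $a$ or column $b$, which is zero. Hence $r_{i,j}(w)\ge r_{i',j'}(w)\ge r-(d-1)$, as required.
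\end{proof}

\begin{theorem}\label{thmCI}
For $w\in S_n$, the following are equivalent.
\begin{enumerate}
\item $\X_w$ is a complete intersection.
\item For all $(a,b)\in D_{>0}(w)$, the block $w_{(a,b)}$ is a permutation matrix and $\X_{w_{(a,b)}}$ is a complete intersection.
\item For all $(a,b)\in D_{>0}(w)$, the block $w_{(a,b)}$ is a permutation matrix.
\end{enumerate}
When they hold, $I_w=\langle\delta_{a,b}\mid(a,b)\in D(w)\rangle$.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(3). By the graded Nakayama lemma, some subset $G\subseteq\M(w)$ with $|D(w)|$ elements generates $I_w$. These elements are homogeneous and their number is the height of $I_w$, so they form a regular sequence in any order.

Fix $(a,b)\in D_{>0}(w)$, write $r=r_{a,b}(w)$ and $\delta=\delta_{a,b}$, and take $Z$ from Lemma \ref{point}. Not every element of $G$ vanishes at $Z$, so $\delta\in G$. The ideal $J=\langle G\setminus\{\delta\}\rangle$ vanishes at $Z$, and $\delta$ is a non zero-divisor modulo $J$. Every other $(r+1)$-minor of $\bfX_{[a,b]}$ lies in $J$. Indeed, by degree it is congruent to $\lambda\delta$ modulo $J$ for some $\lambda\in K$, and evaluation at $Z$ gives $\lambda=0$.

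Put $i=a-r-1$. If $i=0$, the first equality in \eqref{block} is trivial. Otherwise, take the submatrix of $\bfX$ on rows $i,\dots,a$ and columns $b-r,\dots,b$, and append a second copy of its last column. The resulting square matrix has determinant $0$. Expansion along the new column writes $x_{i,b}\,\delta$ as a combination of other $(r+1)$-minors of $\bfX_{[a,b]}$. So $x_{i,b}\,\delta\in J$, and hence $x_{i,b}\in J\subseteq I_w$. By \eqref{variable}, $r_{i,b}(w)=0$. This is the first equality in \eqref{block}, and exchanging rows and columns gives the second.

(3)$\Rightarrow$(1) and the last assertion. Let $(a,b)\in D(w)$ and $r=r_{a,b}(w)$. An $(r+1)$-minor of $\bfX_{[a,b]}$ other than $\delta_{a,b}$ uses a row of index less than $a-r$ or a column of index less than $b-r$. By \eqref{block}, each of its entries $x_{i,j}$ in that row or column has $r_{i,j}(w)=0$, so that $(i,j)\in D(w)$ and $x_{i,j}=\delta_{i,j}$. Hence the $|D(w)|$ minors $\delta_{a,b}$ generate $\langle\M(w)\rangle=I_w$.

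(2)$\Leftrightarrow$(3). Clearly (2) implies (3). Assume (3), and let $u=w_{(a,b)}$ with $(a,b)\in D_{>0}(w)$. Suppose position $(i,j)$ of $u$ is position $(i',j')$ of $w$. By \eqref{block}, $w_{[i',j']}$ is $u_{[i,j]}$ with zero rows added above and zero columns added on the left. So if $(i,j)\in D_{>0}(u)$, then $(i',j')\in D_{>0}(w)$ and $u_{(i,j)}=w_{(i',j')}$. Thus $u$ satisfies (3), and $\X_u$ is a complete intersection by the previous paragraph.
\end{proof}

\begin{example}
For $w=352614$, the position $(4,4)$ lies in $D(w)$ and has rank $2$. The Laplace relation on rows $1,\dots,4$ and columns $2,3,4,4$ writes $x_{1,4}\,\delta_{4,4}$ in terms of three other members of $\M(w)$. If $\X_w$ were a complete intersection, this would force $x_{1,4}\in I_w$. That is impossible, since $w(1)=3$.
\end{example}

\begin{thebibliography}{DMNSV}

\bibitem[CH97]{CH97}
A. Conca and J. Herzog, \emph{Ladder determinantal rings have rational singularities}, Adv. Math. \textbf{132} (1997), 120--147.

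\bibitem[DMNSV]{DMNSV}
A. De Stefani, J. Monta\~no, L. N\'u\~nez-Betancourt, L. Seccia and M. Varbaro, \emph{Ladder determinantal varieties and their symbolic blowups}, Math. Z. \textbf{312} (2026); arXiv:2305.18167.

\bibitem[Fed83]{Fed83}
R. Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

\bibitem[Ful92]{Ful92}
W. Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas}, Duke Math. J. \textbf{65} (1992), 381--420.

\bibitem[GY22]{GY22}
S. Gao and A. Yong, \emph{Minimal equations for matrix Schubert varieties}, arXiv:2201.06522.

\bibitem[Gla96]{Gla96}
D. Glassbrenner, \emph{Strong $F$-regularity in images of regular rings}, Proc. Amer. Math. Soc. \textbf{124} (1996), 345--353.

\bibitem[Has06]{Has06}
M. Hashimoto, \emph{Another proof of the global $F$-regularity of Schubert varieties}, Tohoku Math. J. \textbf{58} (2006), 323--328; arXiv:math/0409007.

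\bibitem[HH89]{HH89}
M. Hochster and C. Huneke, \emph{Tight closure and strong $F$-regularity}, M\'em. Soc. Math. France \textbf{38} (1989), 119--133.

\bibitem[Hsi13]{Hsi13}
J.-C. Hsiao, \emph{On the $F$-rationality and cohomological properties of matrix Schubert varieties}, Illinois J. Math. \textbf{57} (2013), 1--15; arXiv:1310.6473.

\bibitem[Knu09]{Knu09}
A. Knutson, \emph{Frobenius splitting, point-counting, and degeneration}, arXiv:0911.4941.

\bibitem[KM05]{KM05}
A. Knutson and E. Miller, \emph{Gr\"obner geometry of Schubert polynomials}, Ann. of Math. (2) \textbf{161} (2005), 1245--1318.

\bibitem[Lar26]{Lar26}
M. Larson, \emph{$F$-rationality of multiplicity-free subvarieties}, arXiv:2608.16999.

\bibitem[LRT06]{LRT06}
N. Lauritzen, U. Raben-Pedersen and J. F. Thomsen, \emph{Global $F$-regularity of Schubert varieties with applications to $\mathcal D$-modules}, J. Amer. Math. Soc. \textbf{19} (2006), 345--355.

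\bibitem[MS05]{MS05}
E. Miller and B. Sturmfels, \emph{Combinatorial commutative algebra}, Graduate Texts in Mathematics 227, Springer, 2005.

\bibitem[PTW23]{PTW23}
V. Pandey, Y. Tarasova and U. Walther, \emph{On the natural nullcones of the symplectic and general linear groups}, arXiv:2310.01816.

\bibitem[UW13]{UW13}
H. \'Ulfarsson and A. Woo, \emph{Which Schubert varieties are local complete intersections?}, Proc. Lond. Math. Soc. (3) \textbf{107} (2013), 1004--1052.

\end{thebibliography}
\end{document}
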